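\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\PP{\mathbb P}
\def\OO{\mathcal O}
\def\TT{\mathbb T}
\def\J{\mathcal J}
\def\C{\mathcal C}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\End{\mathcal End}

\begin{document}

\title[Multiplicities and Rees algebras of rational plane curves]{The multiplicities of a rational plane curve and the equations of its Rees algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be a plane curve of degree $d$, birationally parameterized by the three generators of an ideal $I\subset k[x,y]$. For $d=6$, Kustin, Polini, and Ulrich matched the bi-degrees of the equations of the Rees algebra of $I$ with the multiplicities $m_q$ of the singular points on or infinitely near $\C$. We study this correspondence in every degree. Suppose that a Cremona transformation takes $\C$ to a line, as happens for all complex rational cuspidal curves. We prove that the multiplicities then determine the splitting type of every rigid vector bundle of $\PP^2$ along $\C$, wherever the singular points lie. In particular, they determine the graded Betti numbers of $I$ and $I^2$. For $I$ we give a closed formula, which extends to all rational curves with an error controlled by a Cremona invariant. Apart from one exceptional case, we write down all Rees equations whose degree $i$ in $x,y$ satisfies $2i\le 3d-2-\sum m_q$. Conversely, the Hilbert function of the Rees algebra always determines the largest multiplicity and the number of points that attain it. Three septics show that the multiplicities do not determine the Betti numbers of $I^j$ for any $j\ge3$, and that the bi-degrees of the equations do not determine the multiplicities.
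\end{abstract}

\maketitle

\section{Introduction.}

\begin{center}{\sc Table of Contents}\end{center}
\begin{enumerate}
\item[1.] Introduction.
\item[2.] The type of a curve and the syzygy bundles.
\item[3.] Rigid bundles and the equations of $T$-degree at most two.
\begin{enumerate}
\item[3.A.] The splitting type does not jump.
\item[3.B.] Connecting two curves of the same type.
\end{enumerate}
\item[4.] The column degrees of $\varphi$.
\item[5.] Explicit equations of small $xy$-degree.
\item[6.] Reading multiplicities from the Hilbert function.
\item[7.] An Application: Septic curves.
\end{enumerate}

\medskip

Fix an algebraically closed field $k$ and three linearly independent forms $h_1,h_2,h_3$ of degree $d$ in $R=k[x,y]$, with no common factor. Suppose that
$$\eta=[h_1:h_2:h_3]:\PP^1\longrightarrow\PP^2$$
is birational onto its image $\C$. The ideal $I=(h_1,h_2,h_3)$ has a Hilbert-Burch matrix $\varphi$ whose columns have degrees $d_1\le d_2$, where $d_1+d_2=d$. Its Rees algebra is $\mathcal R=k[x,y,T_1,T_2,T_3]/\J$, where $\J$ is the ideal of the graph of $\eta$. We write $\J_{(i,j)}$ for the part of $\J$ of degree $i$ in $x,y$ and degree $j$ in the $T$'s. The simplest invariant of the singularities of $\C$ is its \emph{type} $(d;m_1,\dots,m_s)$, which lists the multiplicities of all singular points, infinitely near ones included.

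Kustin, Polini, and Ulrich \cite{KPU} propose a dictionary between the singularities of $\C$ and the numerical invariants of $\mathcal R$, and they work it out for sextics. In that degree the bi-degrees of the minimal generators of $\J$ determine the type. The type determines these bi-degrees as well, with one exception: a sextic with ten double points can have $(d_1,d_2)=(2,4)$ or $(3,3)$. In \cite[7.3]{KPU} they ask for the geometric meaning of this exception.

In higher degree the known entries of the dictionary mostly concern points of very large multiplicity. Ascenzi \cite{As} showed that a point of multiplicity $m$ forces $\min\{m,d-m\}\le d_1\le d-m$, which determines $d_1$ if $2m+1\ge d$. Points of multiplicity $d/2$ are treated in \cite{CKPU}. Gimigliano, Harbourne, and Id\`a \cite{GHI} computed $d_1$ for curves that are resolved by blowing up at most seven generic points, and they conjectured an answer for $(-1)$-curves on generic blowups. On the algebraic side, $\J$ is known when $d_1\le2$ \cite{CHW,Bu,KPU} and when $\eta$ has an inverse of degree two \cite{CD}. Its part of $xy$-degree at least $d_1-1$ is described in \cite{KPU,Ma}.

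The guiding observation of this paper is that the sextic with ten double points is also the first rational curve that no Cremona transformation takes to a line. Call $\C$ \emph{rectifiable} if such a transformation exists. Over $\mathbb C$ this holds whenever $\sum m_q\le3d+1$ \cite{KM}, and for every rational cuspidal curve \cite{KP}.

Our main result is Theorem \ref{main}. It says that the rectifiable curves of a given type form an irreducible family, and that for each vector bundle $U$ on $\PP^2$ with $\Ext^1(U,U)=0$, the splitting type of $\eta^*U$ is the same for \emph{every} member of this family. No general position hypothesis is made, and the way in which the points are infinitely near one another plays no role. As a consequence,
\begin{center}\emph{the type of a rectifiable curve determines the graded Betti numbers of $I$ and $I^2$.}\end{center}

In Section \ref{columns} we make the answer explicit for $I$. Let $\mu$ be the least of $\lfloor d/2\rfloor$ and the integers
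$$ad-\sum n_qm_q,\qquad\text{where}\quad 1\le a<d,\quad n_q\ge0,\quad \sum n_q(n_q+1)<a(a+2).$$
Let $C$ be the strict transform of $\C$ on a resolution with canonical class $K$. Theorem \ref{formula} shows, for all rational plane curves, that
$$d_1=\mu\qquad\text{or}\qquad d_2-d_1\le h^0(2K+C)+1,$$
and that $d_1=\mu$ for all rectifiable ones. Remark \ref{sextic} answers the question about sextics. We do not have a closed formula for $I^2$.

Section \ref{small} treats equations of arbitrary $T$-degree. Put $\nu=3d-2-\sum m_q$ and suppose that $\nu\ge2$. With one exception when $\nu=4$, Theorem \ref{explicit} exhibits all minimal generators of $\J$ of $xy$-degree at most $\nu/2$. Their bi-degrees are $(1,f)$ and $(i,d-if)$ for $0\le i\le\nu/2$, where $f$ is computed from the type.

In Section \ref{converse} we read the dictionary in the other direction. Theorem \ref{noether} bounds the Hilbert function of $\mathcal R$ from both sides in terms of the type. It follows that this function determines the largest multiplicity and the number of points that attain it.

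Section \ref{septic} marks the limits of these results. We find two rectifiable septics of the same type, with $\nu=0$, for which $I^j$ has different Betti numbers for every $j\ge3$. Their ideals $\J$ need seven and nine generators. Hence the number of generators is not a function of $d$, $d_1$, and the list of multiplicities; compare the question after Problem 1 in \cite{Da}. A third septic has a different type, but its equations have the same bi-degrees as those of the second.

Several of our tools are borrowed. The study of rigid sheaves by means of Mukai's lemma and Harder-Narasimhan filtrations comes from \cite{Mu,DL,KO}, and general blowups along an anticanonical cycle go back to \cite{Lo}. The idea of bounding $d_1$ by a linear syzygy of an auxiliary divisor is taken from \cite{GHI}. The substitution that produces the equations in Section \ref{small} is the one used for $f=1$ and $f=2$ in \cite{CHW,CD}.

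For a divisor $D$ on a smooth projective rational surface we abbreviate $H^p(\OO(D))$ to $H^p(D)$. Serre duality and the formula $\chi(D)=1+D\cdot(D-K)/2$ are used without comment. A sheaf $V$ is \emph{rigid} if $\Ext^1(V,V)=0$. The characteristic of $k$ is arbitrary unless we say otherwise.

\section{The type of a curve and the syzygy bundles.}

\begin{data}\label{data}
Let $k$, $R$, $I$, $\eta$, $\C$, $\varphi$, $d_1$, and $d_2$ be as in the introduction. Put $S=k[T_1,T_2,T_3]$ and $B=R\otimes_kS$, so that $\J_{(i,j)}$ is the kernel of the substitution map $R_i\otimes S_j\to R_{i+jd}$. Write $\J_i$ for the $S$-module $\bigoplus_j\J_{(i,j)}$.

Let $\pi:X\to\PP^2$ be a composition of $s$ point blowups such that the strict transform $C$ of $\C$ is smooth. Identify $C$ with $\PP^1$ by means of $\eta$. Let $L$ be the pullback of a line, $E_1,\dots,E_s$ the total transforms of the exceptional curves, and $m_q=C\cdot E_q$. Thus
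$$C=dL-\sum m_qE_q\qquad\text{and}\qquad K=-3L+\sum E_q\qquad\text{in }\operatorname{Pic}X.$$
We call $X$ \emph{minimal} if all $m_q$ are at least $2$.
\end{data}

\begin{definition}
The \emph{type} of $\C$ consists of $d$ and the unordered list of those $m_q$ that are at least $2$. The curve is \emph{rectifiable} if, for some choice of $X$, there is a birational morphism $\rho:X\to\PP^2$ that maps $C$ onto a line. We set $\varepsilon(\C)=h^0(2K+C)$.
\end{definition}

\begin{remarks}\label{rem}
(1) Adjunction gives $C^2=3d-2-\sum m_q$ and Max Noether's formula $\sum\binom{m_q}2=\binom{d-1}2$.

(2) A further blowup replaces $2K+C$ by its pullback plus an effective exceptional divisor. Hence $\varepsilon(\C)$ is independent of $X$, and it vanishes if $\C$ is rectifiable. Since $H^0(2K)=0$, restriction to $C$ gives
$$\varepsilon(\C)\le\max\Big\{0,\ \sum m_q-3d-1\Big\}.$$

(3) Over $\mathbb C$, a rational curve with $\varepsilon(\C)=0$ is rectifiable, by the theorem of Coolidge and Kumar-Murthy \cite{KM}. So is every rational curve whose singularities are all unibranch, by Koras and Palka \cite{KP}. We use these two theorems only to recognize examples.
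\end{remarks}

Let $U_j$ be the kernel of the evaluation map $S_j\otimes\OO_{\PP^2}\to\OO_{\PP^2}(j)$. In particular, $U_1=\Omega_{\PP^2}(1)$.

\begin{lemma}\label{bundles}
Assume Data {\rm\ref{data}}.
\begin{itemize}
\item[{\rm(1)}] If $\eta^*U_j\simeq\bigoplus_a\OO(-e_a)$, then $\bigoplus_i\J_{(i,j)}\simeq\bigoplus_aR(-e_a)$, and there is an exact sequence
$$0\to\bigoplus_aR(-jd-e_a)\to R(-jd)^{\binom{j+2}2}\to I^j\to0.$$
In particular, $\eta^*U_1\simeq\OO(-d_1)\oplus\OO(-d_2)$.
\item[{\rm(2)}] For every vector bundle $U$ on $\PP^2$ one has $\Ext^p(\pi^*U,\pi^*U)\simeq\Ext^p(U,U)$.
\item[{\rm(3)}] If $j=1$ or $2$, then $\Hom(U_j,U_j)=k$ and $\Ext^p(U_j,U_j)=0$ for $p>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Pulling back the sequence that defines $U_j$ shows that $\J_{(i,j)}=H^0((\eta^*U_j)(i))$, which is (1). Item (2) holds because $R\pi_*\OO_X=\OO_{\PP^2}$. For $j=1,2$, neither $U_j$ nor $\OO(-j)$ has any cohomology. Using the defining sequence twice, we get
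$$\Ext^p(U_j,U_j)\simeq H^{p+1}(U_j(-j))\simeq H^p(\OO_{\PP^2}).\qedhere$$
\end{proof}

\section{Rigid bundles and the equations of $T$-degree at most two.}

This section is devoted to the following theorem.

\begin{theorem}\label{main}
Fix the type of a rectifiable curve, and let $\Pi\subset\PP(R_d^{\,3})$ be the set of birational parameterizations of rectifiable curves of that type.
\begin{itemize}
\item[{\rm(1)}] The set $\Pi$ is irreducible in the Zariski topology.
\item[{\rm(2)}] If $U$ is a rigid vector bundle on $\PP^2$, then the splitting type of $\eta^*U$ is the same for all $\eta\in\Pi$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{square}
Assume Data {\rm\ref{data}} with $\C$ rectifiable. The type of $\C$ determines the graded Betti numbers of $I$ and $I^2$, the dimension of $\J_{(i,j)}$ for all $i$ and all $j\le2$, and the number of minimal generators of $\J$ of bi-degree $(i,2)$ for all $i<d_1$.
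\end{corollary}

\begin{proof}
Combine Theorem \ref{main} with Lemma \ref{bundles}. If $i<d_1$, then $\J_{(i,1)}=0$, so the last number is the multiplicity of $\OO(-i)$ in $\eta^*U_2$.
\end{proof}

In 3.A we show that the splitting type is constant in families. In 3.B we construct families that connect any two members of $\Pi$.

\bigskip
\begin{center}{\sc 3.A\quad The splitting type does not jump.}\end{center}
\medskip

The first statement is a form of Mukai's lemma \cite{Mu}. We include the proof.

\begin{lemma}\label{mukai}
Let $0\to V'\to V\to V''\to0$ be an exact sequence of coherent sheaves with $\Hom(V',V'')=0=\Ext^2(V'',V')$. If $V$ is rigid, then so are $V'$ and $V''$.
\end{lemma}

\begin{proof}
A class $\xi\in\Ext^1(V',V')$ extends to $\Ext^1(V,V')$, because $\Ext^2(V'',V')=0$. Hence its image in $\Ext^1(V',V)$ comes from $\Ext^1(V,V)=0$. Therefore $\xi$ comes from $\Hom(V',V'')=0$. Dually, a class in $\Ext^1(V'',V'')$ lifts to $\Ext^1(V'',V)$, so it vanishes in $\Ext^1(V,V'')$, and it too comes from $\Hom(V',V'')$.
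\end{proof}

The restriction of a rigid bundle to $C$ need not be rigid. The next lemma shows that it becomes rigid once it is equipped with a suitable flag.

\begin{lemma}\label{flag}
Let $C$ be a smooth curve on a smooth projective surface $X$, and suppose that $(K+C)\cdot H<0$ for some ample divisor $H$. Let $V$ be a rigid vector bundle on $X$. Then the Harder-Narasimhan filtration of $V$ for the slope defined by $H$ is a flag of subbundles. If $\mathcal P\subset\End V$ is the bundle of endomorphisms that preserve this flag and $\mathcal N=\End V/\mathcal P$, then
$$H^1(X,\mathcal N)=0\qquad\text{and}\qquad H^1(C,\mathcal P|_C)=0.$$
\end{lemma}

\begin{proof}
Let $Q_1,\dots,Q_n$ be the factors of the filtration. They are torsionfree and semistable, with strictly decreasing slopes. Since $K\cdot H<(K+C)\cdot H<0$, Serre duality and a comparison of slopes give
\begin{equation}\label{van}
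\begin{aligned}
\Hom(Q_a,Q_b)&=0&&\text{for }a<b,\\
\Ext^2(Q_b,Q_a)=\Ext^2(Q_b,Q_a(-C))&=0&&\text{for }a\le b.
\end{aligned}
\end{equation}
By repeated use of Lemma \ref{mukai}, every factor $Q$ is rigid.

The double dual $Q^{**}$ is a semistable bundle, and $\End(Q^{**})/\End(Q)$ has finite length. Thus $H^2(\End Q)$ is dual to $\Hom(Q^{**},Q^{**}(K))=0$. The local-to-global spectral sequence now shows that $\mathcal Ext^1(Q,Q)$ has no global sections. This sheaf has finite support, so it is zero. The stalks of $Q$ have projective dimension at most one, and Nakayama's lemma shows that they are free.

The bundle $\mathcal P$ is filtered by the bundles $\mathcal Hom(Q_b,Q_a)$ with $a\le b$, and $\mathcal N$ is filtered by the bundles $\mathcal Hom(Q_a,Q_b)$ with $a<b$. Hence (\ref{van}) gives
$$H^0(\mathcal N)=H^2(\mathcal P)=H^2(\mathcal P(-C))=0.$$
As $H^1(\End V)=0$, we obtain $H^1(\mathcal P)=H^1(\mathcal N)=0$. The exact sequence $H^1(\mathcal P)\to H^1(\mathcal P|_C)\to H^2(\mathcal P(-C))$ finishes the proof.
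\end{proof}

\begin{proposition}\label{constant}
Let $\mathcal X\to\TT$ be a smooth projective family of surfaces over a smooth irreducible variety, $\mathcal Y\subset\mathcal X$ a smooth family of rational curves, and $\mathcal V$ a vector bundle on $\mathcal X$. Suppose that each closed fiber $(X_t,C_t,V_t)$ satisfies the hypotheses of Lemma {\rm\ref{flag}}, for some $H$ that may depend on $t$. Then the splitting type of $V_t|_{C_t}$ is independent of $t$.
\end{proposition}

\begin{proof}
Fix $t$, and let $\widehat\OO$ be the completed local ring of $\TT$ at $t$. The flag of Lemma \ref{flag} is a section of a flag bundle of $V_t$, and the relative tangent bundle along this section is $\mathcal N$. Since $H^1(\mathcal N)=0$, the section extends successively to all infinitesimal neighborhoods of $X_t$ in $\mathcal X$.

Over $\widehat\OO$ the family $\mathcal Y$ is a product with $\PP^1$. Restricting the extended flag to $\mathcal Y$, we get a formal deformation of the flagged bundle $V_t|_{C_t}$. At each order, two liftings differ by a class in a direct sum of copies of $H^1(\mathcal P|_{C_t})=0$. So this deformation is trivial. By Grothendieck's existence theorem, $\mathcal V|_{\mathcal Y}$ becomes a constant family over $\widehat\OO$. Hence the splitting type at $t$ equals the one at the generic point of $\TT$.
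\end{proof}

\bigskip
\begin{center}{\sc 3.B\quad Connecting two curves of the same type.}\end{center}
\medskip

\begin{data}\label{two}
Let $\eta,\eta'\in\Pi$. Choose $(X,C,\pi,\rho)$ and $(X',C',\pi',\rho')$ as in the definition of a rectifiable curve. After blowing up further points on or off the two curves, we may assume that the two full lists of multiplicities agree up to order, including the entries $0$ and $1$. We then identify $\operatorname{Pic}X$ and $\operatorname{Pic}X'$ with one lattice $\Lambda$, matching the classes $L$, $K$, $C$, and, after renumbering, the classes $E_q$.

Write $\rho$ and $\rho'$ as compositions of point blowups. They give bases $M,F_1,\dots,F_s$ and $M',F'_1,\dots,F'_s$ of $\Lambda$, each consisting of the pullback of a line and the total exceptional classes.

Let $\ell$ be the line $\rho(C)$. Let $\TT$ parameterize the sequences of $s$ blowups of $\PP^2$ in which the $q$-th center lies on the strict transform of $\ell$ if $C\cdot F_q=1$, and lies off it if $C\cdot F_q=0$. This is a smooth irreducible variety, being a tower of smooth fibrations with irreducible fibers. It carries a smooth family $(X_t,C_t)$, where $C_t$ is the strict transform of $\ell$. The basis $M,F_1,\dots,F_s$ identifies each $\operatorname{Pic}X_t$ with $\Lambda$, and $(X,C)$ is one of the fibers. Define $\TT'$ in the same way from $\rho'$.
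\end{data}

\begin{lemma}\label{common}
Assume Data {\rm\ref{two}}. For all $t$ in a dense open subset of $\TT$, the pair $(X_t,C_t)$ is isomorphic to a fiber over $\TT'$, compatibly with the identifications with $\Lambda$.
\end{lemma}

\begin{proof}
Suppose that every $F'_q$ is the class of a $(-1)$-curve on $X_t$. These curves are disjoint, and contracting them yields a plane in which $M'$ is the class of a line. The image of $C_t$ is a line, and it passes through the $q$-th center exactly if $C\cdot F'_q=1$. So $(X_t,C_t)$ is a fiber over $\TT'$. Since $(-1)$-curves persist under small deformations, it suffices to find one such $t$. For this purpose we may enlarge $k$ and assume that it is uncountable.

Choose a smooth conic $\Gamma$ transverse to $\ell$. Choose distinct points $z_q$, in $\ell\setminus\Gamma$ if $C\cdot F_q=1$ and in $\Gamma\setminus\ell$ otherwise. Let $X_0$ be the blowup, and let $C_0$ and $\Gamma_0$ be the strict transforms. The curve $C_0+\Gamma_0$ is anticanonical and is isomorphic to $\ell+\Gamma$. The class $aM-\sum b_qF_q$ restricts on it to $\OO(a)(-\sum b_qz_q)$. As $z_q$ moves, $\OO(z_q)$ runs through a coset of $\operatorname{Pic}^0(\ell+\Gamma)\simeq k^*$. Hence, for a very general choice of the points, no non-zero class restricts trivially. With this choice,
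\begin{equation}\label{pos}
-K\cdot G\ge1\quad\text{for every integral curve }G\ne C_0,\Gamma_0\text{ on }X_0.
\end{equation}

We claim that $M'$ is nef on $X_0$. The argument passes from one surface to the next by the following rule, which is valid on each of $X_0$, $X$, and $X'$. If $N$ is a nef class with $K\cdot N=-3$, and $G$ is a class with $\chi(G)\ge1$ and $G\cdot N\ge0$, then $G$ is effective. Indeed, $(K-G)\cdot N<0$, so $H^2(G)=0$.

Let $G$ be a curve as in (\ref{pos}). Then $\chi(G)=p_a(G)-K\cdot G\ge1$ and $G\cdot M\ge0$. Since $M$ is nef on $X$, the class $G$ is effective on $X$, and so $G\cdot L\ge0$. Since $L$ is nef on $X'$, the class $G$ is effective on $X'$, and so $G\cdot M'\ge0$. Finally, $C_0\cdot M'=1$ and $\Gamma_0\cdot M'=2$. This proves the claim.

The rule, with $N=M'$, shows that each $F'_q$ is effective on $X_0$. Its components are orthogonal to $M'$, so they differ from $C_0$ and $\Gamma_0$. As $-K\cdot F'_q=1$, it follows from (\ref{pos}) that $F'_q$ is an integral curve. It is therefore a $(-1)$-curve.
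\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Assume Data \ref{two}. Let $\TT^\circ\subset\TT$ be the open set on which $L$ is globally generated and has no higher cohomology. It contains the point that corresponds to $X$. For $t\in\TT^\circ$ we have $h^0(L)=3$ and $L^2=1$, so $|L|$ defines a birational morphism $X_t\to\PP^2$. Its total exceptional classes are the $E_q$, since these are the only solutions in $\Lambda$ of $e\cdot L=0$ and $e^2=e\cdot K=-1$. Thus the image of $C_t$ is a rectifiable curve of the given type.

Let $\widetilde\TT$ parameterize a point $t\in\TT^\circ$ together with a basis of $H^0(X_t,L)$ and an isomorphism $\PP^1\simeq C_t$. This variety is smooth and irreducible, and it has a morphism $\tau$ to $\PP(R_d^{\,3})$ with $\eta\in\tau(\widetilde\TT)\subset\Pi$. Define $\widetilde\TT'$ and $\tau'$ likewise. By Lemma \ref{common}, $\tau$ maps a dense open subset of $\widetilde\TT$ into $\tau'(\widetilde\TT')$. So the closure of the irreducible set $\tau'(\widetilde\TT')$ contains both $\eta$ and $\eta'$. Any two points of $\Pi$ therefore lie on a common irreducible component, and (1) follows.

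For (2), pull $U$ back to the family over $\widetilde\TT$. It is rigid on each fiber, by Lemma \ref{bundles}(2). On each fiber $M$ is nef and $(K+C)\cdot M=-2$. So an ample divisor plus a large multiple of $M$ serves as $H$. Proposition \ref{constant} shows that the splitting type is constant on $\tau(\widetilde\TT)$. The same holds on $\tau'(\widetilde\TT')$, and these two sets meet.
\end{proof}

\section{The column degrees of $\varphi$.}\label{columns}

In this section $\C$ need not be rectifiable.

\begin{data}\label{data4}
Assume Data \ref{data} with $X$ minimal. Put $V=\pi^*U_1$ and $W=\Hom(V,V(K+C))$. Call a class $A=aL-\sum n_qE_q$ \emph{admissible} if
$$1\le a<d,\qquad n_q\ge0,\qquad\text{and}\qquad\sum n_q(n_q+1)<a(a+2).$$
Let $\mu$ be the least of $\lfloor d/2\rfloor$ and the numbers $A\cdot C$ with $A$ admissible.
\end{data}

\begin{proposition}\label{adjoint}
Assume Data {\rm\ref{data4}}. Restriction to $C$ is an isomorphism
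$$W\ \simeq\ \Hom\big(\OO(-d_2),\OO(-d_1-2)\big)=R_{d_2-d_1-2}.$$
\end{proposition}

\begin{proof}
By Lemma \ref{bundles} and duality, $H^0$ and $H^1$ of $(\End V)(K)$ vanish. Hence $W\simeq H^0(\End(V|_C)\otimes\omega_C)$. Only one of the four summands of this bundle can have sections.
\end{proof}

\begin{remark}\label{sextic}
If $\C$ is a sextic with ten double points, then $K+C=3L-\sum E_q$. Suppose that the points are distinct. Proposition \ref{adjoint} says that $(d_1,d_2)=(2,4)$ if and only if some non-zero homomorphism $T_{\PP^2}\to T_{\PP^2}(3)$ vanishes at all ten points. This interprets the distinction of \cite[7.3]{KPU} as a condition on the position of the singular points.
\end{remark}

\begin{theorem}\label{formula}
Assume Data {\rm\ref{data4}}.
\begin{itemize}
\item[{\rm(1)}] One always has $d_1\le\mu$.
\item[{\rm(2)}] If $d_2-d_1\ge\varepsilon(\C)+2$, then $d_1=\mu$. Moreover, $d_1=A\cdot C$ for an admissible class with
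$$2a\le d-2,\qquad\sum n_q=3a-2,\qquad\text{and}\qquad\sum n_q^2=a^2-a+1.$$
\item[{\rm(3)}] If $\varepsilon(\C)=0$, in particular if $\C$ is rectifiable or $\sum m_q\le3d+1$, then $d_1=\mu$.
\end{itemize}
\end{theorem}

\begin{proof}
From $0\to V\to\OO_X^3\to\OO_X(L)\to0$ we get $c_1(V)=-L$, $c_2(V)=1$, and
\begin{equation}\label{chi}
\chi(V(A))=a(a+2)-\sum n_q(n_q+1).
\end{equation}
Let $A$ be admissible. The space $H^2(V(A))$ is dual to $H^0(V(L+K-A))\subset H^0(L+K-A)^3=0$. So $V(A)$ has a non-zero section. This section does not vanish along $C$, because $(A-C)\cdot L<0$. Hence $d_1\le A\cdot C$, which proves (1). Item (3) follows from (1) and (2), since $d_2-d_1\le1$ means that $d_1=\lfloor d/2\rfloor$.

We prove (2) in three steps. The hypothesis says that $\dim W>\varepsilon(\C)$.

\emph{Step 1: every $\theta\in W$ is nilpotent.} The trace of $\theta$ lies in $H^0(K+C)=0$. Let $c$ be the section that defines $C$, and let $u\in R_{d_2-d_1-2}$ correspond to $\theta$. In a local frame of $V$ that is adapted to the splitting along $C$, one off-diagonal entry of $\theta$ restricts to $u$, and the other three entries are divisible by $c$. Therefore $\det\theta=c\,\Delta(\theta)$, where $\Delta:W\to H^0(2K+C)$ is a quadratic map and $\Delta(\theta)|_C$ is divisible by $u$.

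If $\Delta(\theta)\ne0$, then $\Delta(\theta)|_C\ne0$, because $H^0(2K)=0$. A non-zero binary form has finitely many divisors up to scalars. Hence $\Delta$ has finite fibers on the open set where it does not vanish. Since $\dim W>\varepsilon(\C)$, this open set is empty.

\emph{Step 2: the common kernel.} In a linear space of nilpotent $2\times2$ matrices, all non-zero members have the same kernel. So the non-zero elements of $W$ have a common kernel, which is a saturated invertible subsheaf $\OO(-A)$ of $V$. We get an exact sequence
\begin{equation}\label{ext}
0\to\OO(-A)\to V\to\mathcal I_Z(A-L)\to0,
\end{equation}
where $Z$ has finite length $z$. The inclusion $\OO(-A)\subset V$ gives a non-zero relation of degree $a=A\cdot L$ on $T_1,T_2,T_3$, so $a\ge1$. Put $D=2A-L$. Since $c_2(V)=1$, we have $D^2=4z-3$.

Each $\theta\in W$ factors through a map $\mathcal I_Z(A-L)\to\OO(K+C-A)$. This embeds $W$ in $H^0(K+C-D)$. By Proposition \ref{adjoint}, no non-zero section in the image vanishes along $C$. Intersecting $K+C-D$ with $C$ and with $L$, we find
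$$D\cdot C\le-2\qquad\text{and}\qquad 2a\le d-2.$$

\emph{Step 3: the class $A$ is admissible.} None of the classes $-D$, $K-D$, $K+D$, and $D$ is effective. The first two have negative degree on $L$. A non-zero section of $K+D$ would embed $W$ in $H^0(2K+C)$, contrary to the hypothesis. If $D$ were effective, then it would contain $C$, and $K=(K+C-D)+(D-C)$ would be effective.

It follows that $\chi(D)=-h^1(D)$ and $\chi(-D)=-h^1(-D)$. On the other hand,
$$\chi(D)+\chi(-D)=2+D^2=4z-1.$$
Thus $z=0$ and $h^1(D)+h^1(-D)=1$. The sequence (\ref{ext}) does not split, because $\Hom(V,V)=k$. So $h^1(-D)=1$ and $\chi(D)=0$.

We conclude that $D^2=-3$ and $K\cdot D=-1$, and these are the two equations in (2). They give $\sum n_q(n_q+1)=a(a+2)-1$. As $z=0$, the bundle $\OO(A)$ is a quotient of $\OO_X^3$, so $n_q=A\cdot E_q\ge0$. Hence $A$ is admissible. Finally, (\ref{ext}) splits on $C$ because $D\cdot C<0$, and therefore $d_1=A\cdot C\ge\mu$.
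\end{proof}

The class found in (2) satisfies $-K\cdot A=2$, as was predicted in \cite[Conj.~2]{GHI} for $(-1)$-curves on generic blowups.

\begin{example}
(1) Let $\C$ have degree $8$, six triple points, and three double points. Ascenzi's bounds allow $d_1=3$ or $4$. Here $\varepsilon(\C)=0$. The only classes as in Theorem \ref{formula}(2) are $L-E_q$ and $3L$ minus seven of the $E_q$, and they all have $A\cdot C\ge4$. So $d_1=4$ for every such curve.

(2) A sextic with ten double points has $2K+C=0$, so $\varepsilon(\C)=1$. Both $d_1=3$ and $d_1=2$ occur \cite[7.2]{KPU}. Thus the bound in Theorem \ref{formula}(2) cannot be lowered, and Corollary \ref{square} is false for curves that are not rectifiable.
\end{example}

\section{Explicit equations of small $xy$-degree.}\label{small}

\begin{data}\label{data5}
Assume Data \ref{data} with $X$ minimal, and suppose that $\nu=3d-2-\sum m_q$ is at least $2$. If $\nu=4$, suppose also that $d,m_1,\dots,m_s$ are not all even. Put $n=\lfloor\nu/2\rfloor$, and let $\Phi_0\in S_d$ be the equation of $\C$. Let $f$ be the least positive integer $e$ for which there are integers $n_q\ge0$ with
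\begin{equation}\label{pencil}
ed-\sum n_qm_q=1\qquad\text{and}\qquad\sum n_q(n_q+1)\le e(e+3)-2.
\end{equation}
\end{data}

The proof below shows that such integers exist.

\begin{theorem}\label{explicit}
Assume Data {\rm\ref{data5}}.
\begin{itemize}
\item[{\rm(1)}] There are coprime forms $P,Q\in S_f$ such that $[P:Q]$ is inverse to $\eta$ and $\Phi_0\in(P,Q)^n$.
\item[{\rm(2)}] Let $1\le i\le n$, and write $\Phi_0=\sum_\alpha A_{i,\alpha}P^\alpha Q^{i-\alpha}$ with $A_{i,\alpha}\in S_{d-if}$. Put
$$\Psi=yP-xQ\qquad\text{and}\qquad\Phi_i=\sum_\alpha A_{i,\alpha}\,x^\alpha y^{i-\alpha}.$$
Then $\J_i=(R_{i-1}\otimes S)\Psi\oplus S\Phi_i\simeq S(-f)^i\oplus S(-d+if)$.
\item[{\rm(3)}] The forms $\Psi,\Phi_0,\dots,\Phi_n$ are the elements of $xy$-degree at most $n$ in a minimal generating set of $\J$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $C^2=\nu$ and $H^1(\OO_X)=0$. So $H^1(C)=0$, and $|C|$ is base point free of dimension $\nu+1$. It maps $X$ birationally onto a surface of minimal degree $\nu$ in $\PP^{\nu+1}$. Such a surface is the Veronese surface or a rational normal scroll, possibly a cone \cite{EH1}. In the first case $\nu=4$ and $C$ is divisible by $2$, which we have excluded. So there is a birational morphism
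$$X\longrightarrow\PP(\OO(a)\oplus\OO(b)),\qquad 0\le a\le b,\quad a+b=\nu,$$
under which $C$ is the pullback of the tautological class.

Let $F$ be the pullback of the ruling, and put $e=F\cdot L$. If $b\ge2$, then $C-2F$ is effective, so $2e\le d$. If $a=b=1$, we choose between the two rulings so that $2e\le d$. The class $F$ is nef, with $F\cdot C=1$ and $\chi(F)=2$. Hence $e$ satisfies (\ref{pencil}). A suitable basis of $H^0(F)$ gives coprime forms $P,Q\in S_e$ such that $[P:Q]$ is inverse to $\eta$. We prove (1)--(3) with $e$ in place of $f$, and then we show that $e=f$.

Suppose first that $a=n$. Then the multiplication map $H^0(nF)\otimes H^0(C-nF)\to H^0(C)$ is surjective, which gives $\Phi_0\in(P,Q)^n$.

In general, $\OO(a)\oplus\OO(b)$ is the special fiber of a bundle on $\PP^1$ over $k[[z]]$ whose generic fiber is $\OO(n)\oplus\OO(\nu-n)$. Projectivize this bundle, and blow up sections that extend the successive centers. This gives a smooth deformation of $X$ to which all line bundles extend. The sections of $L$, $F$, and $C$ extend too, because these classes have $H^1=0$. So $\pi$ extends to a morphism to the plane over $k[[z]]$, which is an isomorphism away from finitely many points of each fiber. The extended sections then give forms $\widetilde P,\widetilde Q,\widetilde\Phi_0$ over $k[[z]]$ that lift $P,Q,\Phi_0$. By the case already treated, $\widetilde\Phi_0\in(\widetilde P,\widetilde Q)^n$ after $z$ is inverted.

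The Hilbert function of the $n$-th power of an ideal generated by two coprime forms of degree $e$ depends only on $n$ and $e$. Hence each graded piece of the quotient by $(\widetilde P,\widetilde Q)^n$ is free over $k[[z]]$. So $\widetilde\Phi_0\in(\widetilde P,\widetilde Q)^n$, and setting $z=0$ proves (1).

We have $P(h)=wx$ and $Q(h)=wy$ for some non-zero $w\in R$. Thus $\Psi$ and $\Phi_i$ belong to $\J$. Consider the $S$-linear map $R_i\otimes S\to S$ that substitutes $P,Q$ for $x,y$. Its kernel is $(R_{i-1}\otimes S)\Psi$, because $P,Q$ is a regular sequence. It maps $\J_i$ into $S\Phi_0$, and it maps $\Phi_i$ to $\Phi_0$. This proves (2).

By (2), the listed forms generate $\J_i$ for $i\le n$. The form $\Phi_i$ is not a multiple of $\Psi$, and the earlier $\Phi$'s have larger $T$-degree. Likewise, $\Psi$ is not a multiple of $\Phi_1$, and $\Phi_0$ has larger $T$-degree. This proves (3).

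Finally, $f\le e<d$. Let $N=fL-\sum n_qE_q$ satisfy (\ref{pencil}). Then $h^0(N)\ge2$, and $H^0(N)$ injects into $H^0(\OO_{\PP^1}(1))$. So $\eta$ has an inverse of degree $f$, that is, $\J_{(1,f)}\ne0$. Now (2) gives $f\ge\min\{e,d-e\}=e$.
\end{proof}

\begin{example}
If $\C$ has a point of multiplicity $d-1\ge2$, then $\nu=2d-1$ and $f=1$, and we recover the generators of \cite{CHW}. A sextic with three triple points has $\nu=5$ and $f=2$, which gives the bi-degrees $(1,2)$, $(1,4)$, $(2,2)$ of \cite[7.2]{KPU}.
\end{example}

\section{Reading multiplicities from the Hilbert function.}\label{converse}

All of the multiplicities can be recovered from the invariant factors of a resultant matrix \cite{BD}. Here we ask what can be seen in the Hilbert function of $\mathcal R$ alone. For $i=0$ the two bounds below coincide, and the theorem is Max Noether's formula for the $\delta$-invariant. We write $c_+$ for $\max\{c,0\}$.

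\begin{theorem}\label{noether}
Assume Data {\rm\ref{data}} and fix $i\ge0$. For $j\gg0$, the number $\lambda(i)=jd+i+1-\dim\mathcal R_{(i,j)}$ is independent of $j$, and
$$\sum_q\sum_{n\ge1}\big(m_q-n(i+1)\big)_+\ \le\ \lambda(i)\ \le\ \sum_q\binom{(m_q-i)_+}2.$$
\end{theorem}

\begin{proof}
Put $r=i+1$. Let $Y$ be one of the surfaces in the sequence of blowups, and let $\eta_Y:\PP^1\to Y$ be the lift of $\eta$. Let $\mathcal W_Y$ and $\mathcal T_Y$ be the kernel and the cokernel of
\begin{equation}\label{ev}
R_i\otimes\OO_Y\longrightarrow(\eta_Y)_*\OO_{\PP^1}(i).
\end{equation}
The image has no subsheaf of finite length, so $\mathcal W_Y$ is locally free of rank $r$. Its first Chern class is minus the class of $\eta_Y(\PP^1)$. The sheaf $\mathcal T_Y$ has finite length, and $\mathcal T_X=0$. Twisting by $j\gg0$ and taking sections shows that $\mathcal T_{\PP^2}$ has length $\lambda(i)$.

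Let $\sigma:Y'\to Y$ be one of the blowups, with center $p$, exceptional curve $E$, and multiplicity $m$. Write $\mathcal W=\mathcal W_{Y'}$. The two terms of (\ref{ev}) on $Y'$ are $\sigma_*$-acyclic, and they push forward to the two terms on $Y$. Hence there is an exact sequence
$$0\to R^1\sigma_*\mathcal W\to\mathcal T_Y\to\sigma_*\mathcal T_{Y'}\to0.$$
It suffices to show that the length of $R^1\sigma_*\mathcal W$ lies between the contributions of $p$ to the two bounds.

The scheme $Z=\eta_Y^{-1}(p)$ has length $m$. If $m\le r$, then $R_i$ maps onto $H^0(\OO_Z(i))$. In that case $\mathcal T_Y$ vanishes at $p$, and both contributions are zero.

Let $m>r$, and write $\mathcal W|_E\simeq\bigoplus_{a=1}^r\OO(-b_a)$, where $\sum b_a=m$. This bundle embeds in $R_i\otimes\OO_E$, and its global sections are forms of degree $i$ that vanish on $Z$. There are no such non-zero forms, so every $b_a$ is positive. By the theorem on formal functions, $R^1\sigma_*\mathcal W$ maps onto $H^1(\mathcal W|_{NE})$ for all $N$, and it does so isomorphically for large $N$. The sheaf $\mathcal W|_{NE}$ is filtered by the bundles $\mathcal W|_E(n)$ with $0\le n<N$. So the length is at least
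$$-\chi(\mathcal W|_{NE})=\sum_{n=1}^N(m-nr)\qquad\text{for every }N,$$
and it is at most
$$\sum_{n\ge0}h^1(\mathcal W|_E(n))=\sum_a\binom{b_a}2\le\binom{m-r+1}2.\qedhere$$
\end{proof}

\begin{corollary}\label{top}
Assume Data {\rm\ref{data}} with $d\ge3$, and let $m$ be the largest multiplicity. Then $m-2$ is the largest $i$ with $\lambda(i)\ne0$, and $\lambda(m-2)$ is the number of points of multiplicity $m$ on or infinitely near $\C$. If $m\le3$, then the Hilbert function of $\mathcal R$ determines the type of $\C$.
\end{corollary}

\begin{proof}
Both bounds vanish for $i\ge m-1$. For $i=m-2$, both count the indices with $m_q=m$. The last assertion follows from Remarks \ref{rem}(1).
\end{proof}

The first assertion is also a case of the theorem of Eisenbud and Harris on powers of ideals and fibers of morphisms \cite{EH2}. The second extends the count of points of multiplicity $d/2$ in \cite{CKPU} and \cite[Sect.~6]{KPU} to all curves.

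\section{An Application: Septic curves.}\label{septic}

We finish by showing that the full correspondence found for sextics fails in both directions in degree seven, even among rectifiable curves.

\begin{data}\label{data7}
Let $k=\mathbb C$ and $u=x^3+y^3$. Consider the curves $\C_0$, $\C_1$, and $\C_2$ that are parameterized by
$$\eta_c=[x^4u:x^5(y^2+cx^2):y^4u]\quad\text{for }c=0,1,\qquad\text{and}\qquad\eta_2=[x^4u:x^5y^2:y^7].$$
\end{data}

\begin{theorem}\label{table}
The curves of Data {\rm\ref{data7}} are rectifiable septics with $(d_1,d_2)=(3,4)$. The table lists their multiplicities and the bi-degrees of the minimal generators of $\J$ other than $(3,1)$, $(4,1)$, and $(0,7)$. The symbol $(i,j){:}n$ stands for $n$ generators of bi-degree $(i,j)$.
$$\begin{array}{c|l|l}
\text{curve}&\text{multiplicities}&\text{equations of }\mathcal R\\\hline\hline
\C_0&4,\ 3,\text{ and six double points}&(1,3)\quad(1,4)\quad(2,2){:}2\\\hline
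\C_1&4,\ 3,\text{ and six double points}&(1,4){:}3\quad(2,2){:}2\quad(2,3)\\\hline
\C_2&4\text{ and nine double points}&(1,4){:}3\quad(2,2){:}2\quad(2,3)
\end{array}$$
For every $j\ge3$, the graded Betti numbers of $I^j$ are different for $\C_0$ and $\C_1$.
\end{theorem}

\begin{proof}
Each parameterization is birational, because $7$ is prime and the image is not a line. The syzygies of $I$ correspond to the forms
$$\begin{array}{lll}
g_1=x(y^2+cx^2)T_1-uT_2,&g_2=y^4T_1-x^4T_3&\text{for $\C_0$ and $\C_1$},\\
g_1=xy^2T_1-uT_2,&g_2=y^4T_1-x^2y^2T_2-x^4T_3&\text{for }\C_2,
\end{array}$$
as one checks by taking $2\times2$ minors.

We first find the types. For $c=0,1$, the points $[0:0:1]$ and $[0:1:0]$ have multiplicities $4$ and $3$. Blow them up and contract the line that joins them, which no longer meets the curve. We obtain the curve in $\PP^1\times\PP^1$ given by the pencils $\langle x^4,y^4\rangle$ and $\langle xy^2+cx^3,u\rangle$. A triple point of this curve would be a member of the second pencil that divides a member of the first. The cubic divisors of members of the first pencil have the form
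$$\alpha^3x^3+\alpha^2\beta x^2y+\alpha\beta^2xy^2+\beta^3y^3.$$
No member of the second pencil involves $x^2y$, and neither $x^3$ nor $y^3$ belongs to it. So the remaining points are double, and Noether's formula shows that there are six of them.

The curve $\C_2$ is $t\mapsto(t^4+t^7,t^5)$. At $t=0$ it has a point of multiplicity $4$ that is resolved by one blowup, and at $t=\infty$ it has a double point. Elsewhere the map is an immersion. For a fifth root of unity $\zeta\ne1$, the parameters $t\ne0$ and $\zeta t$ have the same image exactly if $t^3=-(1+\zeta^2)$. This equation determines $\zeta$, so there is no triple point, and there are nine double points in all. In each of the three cases $\sum m_q\le22$, so the curve is rectifiable by Remarks \ref{rem}.

We use two results from \cite{KPU}, specialized to $(d_1,d_2)=(3,4)$.
\begin{itemize}
\item[(a)] The module $\J_1$ is isomorphic to the kernel of the map $S(-2)^5\to S(-1)^3$ whose rows are the coefficient vectors of $yg_1$, $xg_1$, and $g_2$ with respect to $y^4,xy^3,\dots,x^4$ \cite[2.7(1)]{KPU}.
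\item[(b)] If $g_1$ involves only two of the $T$'s, then the $B$-module $\J_{\ge2}/(g_1,g_2)$ is minimally generated by two elements of bi-degree $(2,2)$ and one of bi-degree $(2,3)$ \cite[3.3 and 3.10]{KPU}.
\end{itemize}
With $l=cT_1-T_2$, the matrices in (a) for $\C_c$ and for $\C_2$ are
$$\begin{bmatrix}-T_2&T_1&0&l&0\\0&-T_2&T_1&0&l\\T_1&0&0&0&-T_3\end{bmatrix}\quad\text{and}\quad
\begin{bmatrix}-T_2&T_1&0&-T_2&0\\0&-T_2&T_1&0&-T_2\\T_1&0&-T_2&0&-T_3\end{bmatrix}.$$
Their kernels consist of the vectors
$$\begin{array}{lll}
(T_3a,\ T_1b,\ T_2b-la,\ v,\ T_1a)&\text{with}&lv-T_2T_3a+T_1^2b=0,\\
(v,\ T_2a,\ T_2b,\ T_1a-v,\ T_1b-T_2a)&\text{with}&T_1v+T_2T_3a-(T_2^2+T_1T_3)b=0,
\end{array}$$
respectively. In each case $\J_1$ is therefore the module of syzygies on one linear form and two quadrics, shifted by $-1$. These three forms generate $(T_2,T_1^2)$ for $\C_0$, $(l,T_1T_3,T_1^2)$ for $\C_1$, and $(T_1,T_2T_3,T_2^2)$ for $\C_2$. Thus $\J_1\simeq S(-3)\oplus S(-4)$ for $\C_0$, whereas for $\C_1$ and $\C_2$ there is a minimal resolution
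$$0\to S(-5)\to S(-4)^3\to\J_1\to0.$$
The two Hilbert series differ by $t^3/(1-t)$. With Lemma \ref{bundles}(1), this proves the assertion about $I^j$.

For $\C_1$ and $\C_2$, the modules $\J_0$ and $\J_1$ vanish in $T$-degrees at most $3$. So all of the generators in (b) are needed, and the table follows.

For $\C_0$, let $G$ span $\J_{(1,3)}$ and let $G_1,G_2$ be a basis of $\J_{(2,2)}$. The prime ideal $\J$ has no non-zero element of bi-degree properly below $(2,2)$. Hence $G_1$ and $G_2$ are irreducible, and they form a regular sequence. The ideal $(G_1,G_2):(x,y)$ is generated by $G_1$, $G_2$, and their Sylvester form, all of which have $xy$-degree $2$. It does not contain $G$. Consequently $xG$ or $yG$ replaces the generator of bi-degree $(2,3)$ in (b). The remaining generators are needed for reasons of degree.
\end{proof}

\end{document}
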